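Claude

*Autonomous unpublished manuscript*

**Title:** Conformal lattices of magnetic dipoles as defect-free ground states of arbitrary size

**Abstract:** We prove that conformal lattices occur as global energy minima of repelling dipoles, with no upper limit on the number $N$ of particles. Given any conformal map, we pin the rim of the corresponding lattice and apply an explicit smooth field. For all large $N$, every ground state is then a single crystal without any defect, and all its bond angles tend to $60^\circ$. For a non-affine map their dispersion is of exact order $N^{-1/2}$, and the limiting structure factor has no Bragg peaks away from the origin.

**Keywords:** conformal matter, crystallization, dipolar interaction, magnetic bubbles, triangular lattice

## Introduction

This work grew out of the observation by Gutowski, Piotrowski, Gutowska and Szewczyk [1] of bubble arrays in a garnet film whose lattice lines cross at about $60^\circ$, even when the spacing varies threefold across the sample. Their simulations gave good conformal order only for some 80–200 dipoles, and they argued that arbitrarily large pieces must be unstable. Conformal crystals and their mechanical equilibrium had been analysed in [2, 3]. Later numerical and continuum studies [4–6] found conformal order accompanied by disclinations and grain boundaries.

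Rigorous results stop short of such structures. In an external field the macroscopic density of the ground state is known [7]. Crystallization into a uniform lattice was proved for special potentials by Theil [8]. The triangular lattice has recently been shown to be universally optimal [9], uniquely so among periodic sets [10], and Wigner crystallization on tori has been announced in [11]. Results on non-uniformly deformed lattices, such as [12], concern local minima near a given lattice. To our knowledge, no conformal crystal of non-uniform density has been proved to be a ground state. Our aim is to prove this for every conformal map.

By a conformal lattice we mean the image $\varphi(\varepsilon\Lambda)$ of a fine triangular lattice under a one-to-one holomorphic map. Its density is $\varepsilon^{-2}\rho$, where $\rho(\varphi(a))=|\varphi'(a)|^{-2}$. Locally, these are exactly the profiles with harmonic $\log\rho$.

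## Model setup

Let $d=(2/\sqrt3)^{1/2}$, and let $\Lambda=d(\mathbb Z+\mathbb Z\exp(i\pi/3))$ be the triangular lattice of unit density. Fix $s\ge3$. The dipole model of bubbles used in [1] has $s=3$. Put
$$g(x)=|x|^{-s},\qquad \mu=\Big(1+\frac s2\Big)\sum_{\lambda\in\Lambda\setminus\{0\}}|\lambda|^{-s}.$$

Let $\Omega$ be a bounded, simply connected domain with smooth boundary. Take a compact set $K$ and a bounded open set $U$ with $\overline\Omega\subset\operatorname{int}K$ and $K\subset U$. Let $\varphi$ be holomorphic and one-to-one near $\overline U$. We assume the following.

*i)* One particle is pinned at $\varphi(\varepsilon\lambda)$ for each $\lambda\in\Lambda$ with $\varepsilon\lambda\in U\setminus\Omega$. This rim may be an arbitrarily small fixed fraction of the sample.

*ii)* There are $N=\#(\varepsilon\Lambda\cap\Omega)\asymp\varepsilon^{-2}$ free particles, which may take any positions in $\varphi(K)$.

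*iii)* The energy is
$$H=\sum_{\text{pairs}}|z-z'|^{-s}+\varepsilon^{-s}\sum_{z\ \text{free}}\big(V(z)+\varepsilon V_\varepsilon(z)\big),\qquad V=-\frac\mu2\,\rho^{s/2}.$$
Here $V_\varepsilon$ is any perturbation, possibly zero, with $|V_\varepsilon|+|\nabla V_\varepsilon|$ bounded on $\varphi(U)$ uniformly in $\varepsilon$.

The factor $\varepsilon^{-s}$ is the order of the energy of one bond. The field $V$ makes the local chemical potential constant, which is the usual equilibrium condition (compare [3, 7]). It does not depend on $N$ and has no structure on the lattice scale. We write $H_0$ for the energy of the exact conformal lattice.

## Configuration processing and results

We analyse a ground state as the images were analysed in [1], by triangulating it and collecting angles. Positive constants $c,C$ do not depend on $\varepsilon$ or on the configuration.

**Theorem.** *For all sufficiently small $\varepsilon$, every global minimizer of $H$ has the following properties.*

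*(a) The free particles can be labelled bijectively as $z_\lambda$, $\varepsilon\lambda\in\Omega$, so that the following holds, with the pinned particles keeping their own labels. For $\varepsilon\lambda\in K$, the Delaunay neighbours of $z_\lambda$ are exactly the six particles labelled by the nearest neighbours of $\lambda$. Thus there are no vacancies, interstitials, dislocations or disclinations.*

*(b) The angles $\vartheta$ of these triangles satisfy $\max|\vartheta-\pi/3|\to0$ as $\varepsilon\to0$, and $\sum(\vartheta-\pi/3)^2\le C$. If $\varphi$ is not affine, this sum is also at least $c$, so the dispersion is of exact order $N^{-1/2}$.*

*(c) $N^{-1}\sum_\lambda|z_\lambda-\varphi(\varepsilon\lambda)|^2\le C\varepsilon^2$, and $0\le H_0-H\le C\varepsilon^{-s}$.*

The crossing angles of [1] are measured between circles through three consecutive nodes. The angle between the tangent of such a circle and an adjacent bond is at most the turning angle of the row. The upper bounds in (b) therefore hold for the crossing angles too.

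We use $\hat f(k)=\int f(x)\exp(-2\pi i k\cdot x)\,dx$. The dual lattice $\Lambda^*$ is a rotated copy of $\Lambda$.

**Corollary.** *Let $S_\varepsilon(k)=N^{-1}\big|\sum_{z\,\rm free}\exp(-2\pi ik\cdot z/\varepsilon)\big|^2$ be the structure factor of a ground state. For every Schwartz function $\psi$,*
$$\int S_\varepsilon\psi\ \longrightarrow\ \frac1{|\Omega|}\int_\Omega|\varphi'(a)|^{-2}\sum_{q\in\Lambda^*}\psi\Big(q\big/\overline{\varphi'(a)}\Big)\,da .$$
*The limit has six-fold symmetry. If $\varphi$ is not affine, it is absolutely continuous away from $k=0$.*

The proof uses two known theorems.

**Sharp Gaussian minorants [9].** For every $\alpha>0$ there is a real radial Schwartz function $f$ on $\mathbb R^2$ with $f\le G_\alpha:=\exp(-\alpha|x|^2)$ and $\hat f\ge0$ everywhere, $f=G_\alpha$ on $\Lambda\setminus\{0\}$, and $\hat f=0$ on $\Lambda^*\setminus\{0\}$.

**Geometric rigidity [13].** On a bounded Lipschitz domain, every map $Y\in W^{1,2}$ admits a rotation $O$ with $\|\nabla Y-O\|_2\le C\|\operatorname{dist}(\nabla Y,SO(2))\|_2$. The constant is invariant under dilations of the domain.

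## Analytical calculations

We first show that the total disorder of a ground state stays bounded as $N\to\infty$. We then show that the finitely many remaining defects could be cut out, lowering the energy. Below, $\sum'$ runs over ordered pairs of distinct particles, and a *copy* of $\Lambda$ is its image under a rigid motion.

### Reference coordinates and separation

Represent a particle at $z$ by $x=\varphi^{-1}(z)/\varepsilon$. Add the sites of $\Lambda$ outside $U/\varepsilon$ as fictitious pinned particles carrying no energy. A state then becomes a set $Z$ equal to $\Lambda$ outside $K/\varepsilon$. The rescaled interaction
$$\Phi(x,y)=\varepsilon^s|\varphi(\varepsilon x)-\varphi(\varepsilon y)|^{-s}$$
is comparable with $g(x-y)$.

For a small fixed $c$, the points at distance at least $c$ from all particles fill half of $\Omega/\varepsilon$. The mean of $\sum_y g(x-y)$ over these points is bounded, so a free particle can always be moved to a place where its rescaled energy is at most $C$. Hence all distances in a ground state are at least some fixed $r_0\in(0,1/2]$. From now on, a *configuration* is any subset of the plane with this separation.

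### Two measures of disorder

Fix a small $t_0\le r_0/100$. Consider the numbers $t$ for which some copy $L$ of $\Lambda$ fits $Z$ in the open disc $B(a,R)$, in the sense that each particle in the disc is within $t$ of $L$ and each site of $L$ in the disc is within $t$ of a particle. Let $e_R(a)$ be the infimum of these $t$, truncated at $t_0$. Put
$$e=e_6,\qquad D(Z)=\sum_{\lambda\in\Lambda}e(\lambda)^2 .$$

Copies fitted to accuracy $t$ in adjacent discs differ by a rotation and a shift of size $O(t)$. Adding these errors along a path gives, for $R\ge6$,
$$e_R(a)\le CR^2\max\{e(\lambda):|\lambda-a|\le R+1\}.\tag{1}$$
In particular, a rigid motion of $Z$ changes $D$ by at most a constant factor.

Where $e<t_0$, joining particles whose distance is within $1/10$ of $d$ gives a triangulation with six nearly equilateral triangles at each vertex. Map one triangle affinely onto an elementary triangle of $\Lambda$, preserving orientation, and continue across edges. This defines a possibly multivalued *developing map* $Y$, with $Z=Y^{-1}(\Lambda)$ and $\operatorname{dist}(\nabla Y,SO(2))\le Ce(\lambda)$ near $\lambda$.

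For the second measure, choose a radial Schwartz function $\chi\ge0$ with $\int\chi=1$, $\chi(0)>0$ and $\hat\chi$ supported in $|k|<d$. Write $\delta_Z=\sum_{x\in Z}\delta_x$. By Poisson summation, $\chi*\delta_L=1$ for every copy $L$. Put
$$n=\chi*\delta_Z-1,\qquad b(x)=\sin^2(\pi|x|^2/d^2)\exp(-|x|^2),\qquad A(Z)=\sum{}'\,b(x-y)+\|n\|_2^2 .$$

**Lemma 1.** $D(Z)\le CA(Z)$.

*Proof.* Suppose first that $A(Z)=0$. Then $Z$ has density one. We use an integrality argument from [14]. Translate $Z$ so that $0\in Z$. All squared distances lie in $d^2\mathbb Z$, so $Z$ generates a lattice $L$ on which $|x|^2/d^2$ is a positive integral binary form. The discriminant of such a form is at most $-3$. Hence the cell area of $L$ is at least $\sqrt3d^2/2=1$, with equality only for the triangular lattice. Since $Z\subset L$ has density one, $L$ is a copy of $\Lambda$. Now $\chi*(\delta_L-\delta_Z)=0$ forces $Z=L$.

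Configurations are compact under local convergence. So there are $R_1,\eta_1>0$ such that $e_9(\lambda)<t_0$ whenever the part of $A$ located in $B(\lambda,R_1)$ is below $\eta_1$. At most $CA$ sites $\lambda$ fail this test.

Near any other site we have a triangulated patch, whose shape is a Lipschitz function of its bond lengths. Since $b(x)\ge c(|x|-d)^2$ for $|x|$ near $d$, the value $e(\lambda)^2$ is at most $C$ times the sum of $b$ over pairs in $B(\lambda,10)$. Summing over $\lambda$ proves the lemma. ∎

### Energy with a slowly varying weight

Let $\omega\ge0$ be smooth, compactly supported and positive on $K$, and put $\theta(x)=\omega(\varepsilon x)$. Until the end of Proposition 3, $Z$ is any configuration equal to $\Lambda$ outside $K/\varepsilon$, and $\sigma=\delta_Z-\delta_\Lambda$. Thus $n=\chi*\sigma$, and $|\sigma|$ has mass $O(\varepsilon^{-2})$.

For a radial kernel $h$ define
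$$P_h=-\tfrac12\sum_{\lambda\ne0}|\lambda|h'(|\lambda|),\qquad \mu_h=P_h+\sum_{\lambda\neq0}h(\lambda),$$
$$F_h(Z)=\sum{}'\,\theta(x)\theta(y)h(x-y)-\mu_h\sum_{x\in Z}\theta(x)^2,\qquad \Delta_h=F_h(Z)-F_h(\Lambda).$$
These expressions are linear in $h$ and depend only on its values for $|x|\ge r_0$. Note that $\mu_g=\mu$.

**Lemma 2.** *There is an exponent $M$ such that $|\Delta_h|\le C\|h\|(D(Z)+1)$, where $\|h\|=\sup_{r\ge r_0}r^M(|h|+|h'|+|h''|)$.*

*Proof.* Following Theil [8], we express long bonds through areas of triangles. Write $W=\theta^2$. Suppose that $h$ vanishes for $r>R\ge2$ and has $C^2$ norm at most one on $[r_0,\infty)$. It suffices to show, for a fixed exponent $m$, that
$$F_h(Z)+P_h\int W=O\big(R^m(D+1)\big).\tag{2}$$
The lemma then follows, with $M=m+1$, by splitting a general $h$ dyadically and applying (2) to $Z$ and to $\Lambda$.

Put $\gamma=t_0/R$. Distinct lattice distances up to $R+2$ differ by more than $2\gamma$. For a lattice distance $r\le R+1$, let $m_r$ be the number of lattice vectors of length $r$. An *$r$-triangle* is a triple of particles whose three distances are all within $\gamma$ of $r$.

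Call a point $a$ *regular* if $e_{5R}(a)<\gamma/2$. Near a regular point, the $r$-triangles are exactly the perturbed equilateral triangles of side $r$ of the fitted lattice. This has three consequences.

- Each bond of length at most $R$ at a regular particle is a side of exactly two of these triangles, both with the same $r$.
- A regular particle is a vertex of $m_r$ $r$-triangles.
- Almost every regular point lies in $M_r=m_rr^2\sqrt3/12$ $r$-triangles. Indeed, the unperturbed triangles form $M_r$ triangulations of the plane, one for each coset of each triangular sublattice of spacing $r$. Each remains a triangulation after the perturbation.

By (1), the number of irregular particles and the area of the irregular set are at most $CD$ times a power of $R$. Each such particle, or unit of area, alters the sums below by at most a power of $R$.

Let $T$ be an $r$-triangle with sides $\ell_i$ and area $|T|$, and let $t_T=\max|\ell_i-r|$. At each vertex $x$ we have $t_T\le2e_{5R}(x)$, so (1) also bounds $\sum_Tt_T^2$ by $CD$ times a power of $R$. With $T_r=\sqrt3r^2/4$,
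$$|T|-T_r=\frac r{2\sqrt3}\sum_i(\ell_i-r)+O(t_T^2).$$
Let $W_T$ be the mean of $W$ over the vertices of $T$. The three products $\theta(x)\theta(y)$ differ from $W_T$ by $O(\varepsilon R)$, and their sum is $3W_T+O(\varepsilon^2R^2)$. Hence
$$\sum_{\text{sides}}\theta(x)\theta(y)h(x-y)=W_T\Big[3h(r)+\frac{2\sqrt3}{r}h'(r)\big(|T|-T_r\big)\Big]+O(t_T^2+\varepsilon^2R^2).$$
Also, $W_T|T|=\int_TW+O(\varepsilon^2R^4)$. Only $O(\varepsilon^{-2})$ triangles, up to a power of $R$, meet the support of $\theta$. So, within the error allowed in (2),
$$\sum_TW_T=\frac{m_r}3\sum_xW(x),\qquad \sum_TW_T|T|=M_r\int W .$$
Summing over $T$ and $r$ gives, within the same error,
$$\sum{}'\,\theta(x)\theta(y)h(x-y)=\sum_r m_r\Big[h(r)\sum_xW(x)+\frac r2h'(r)\Big(\int W-\sum_xW(x)\Big)\Big].$$
The right side equals $\mu_h\sum_xW(x)-P_h\int W$, which proves (2). ∎

We next record an estimate for weak one-body potentials. Suppose that $|v|\le C\varepsilon$ and $|\nabla v|\le C\varepsilon^2$ on a macroscopic neighbourhood of $K/\varepsilon$. After a cutoff, $\|v\|_2\le C$ and $v=\chi*v+O(\varepsilon^2)$. Therefore
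$$|\langle\sigma,v\rangle|\le|\langle n,v\rangle|+C\le C(1+\sqrt A).\tag{3}$$

The main estimate combines the linear programming method of Cohn and Kumar [15] with Lemma 2.

**Proposition 3.** *For small $\varepsilon$, $\ cA(Z)-C\le\Delta_g\le CD(Z)+C$.*

*Proof.* **Step 1: positive definite kernels.** Let $f$ be a radial Schwartz function with $\hat f\ge0$ and $\hat f=0$ on $\Lambda^*\setminus\{0\}$. Then $\nabla\hat f=0$ on $\Lambda^*$. Poisson's formula for $\sum f(t\lambda)$, and its derivative at $t=1$, give $\mu_f=2\hat f(0)-f(0)$. Expanding the square, we obtain
$$\Delta_f=\langle\theta\sigma,f*(\theta\sigma)\rangle+2\big\langle\theta\sigma,\ f*(\theta\delta_\Lambda)-\hat f(0)\theta\big\rangle.\tag{4}$$
The first term is nonnegative. Poisson's formula also gives $\sum_\lambda f(x-\lambda)=\hat f(0)$ and $\sum_\lambda(\lambda-x)f(x-\lambda)=0$. Expanding $\theta(\lambda)$ about $x$, we get $f*(\theta\delta_\Lambda)-\hat f(0)\theta=O(\varepsilon^2)$. So the second term of (4) is $O(1)$.

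Take for $f$ the minorant of $G_\alpha$. The difference $G_\alpha-f$ is nonnegative and vanishes with its gradient on $\Lambda\setminus\{0\}$. Thus $\Delta_{G_\alpha-f}\ge0$, and
$$\Delta_{G_\alpha}\ge-C_\alpha.\tag{5}$$

Next put $h_*=b+\chi*\chi$. Since $\mu_b=0$, equation (4) with $f=\chi*\chi$ gives
$$\Delta_{h_*}=\sum{}'\,\theta(x)\theta(y)b(x-y)+\|\chi*(\theta\sigma)\|_2^2+O(1).$$
Because $|\nabla\theta|\le C\varepsilon$, we have $\|\chi*(\theta\sigma)-\theta n\|_2\le C$. Moreover, $\theta\ge c$ on a macroscopic neighbourhood of $K/\varepsilon$, outside which the contributions to $A$ are $O(1)$. Using also Lemmas 1 and 2, we find constants $c_1,C_1$ with
$$\Delta_{h_*}\ge c_1A-C,\qquad A\le C(D+1),\qquad |\Delta_h|\le C_1\|h\|(A+1).\tag{6}$$

**Step 2: decomposition of $g$.** Put $\eta=c_1/(2C_1)$. We have
$$g=c_s\int_0^\infty\alpha^{s/2-1}G_\alpha\,d\alpha,\qquad c_s=1/\Gamma(s/2).$$
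The radial Hermite expansion of $h_*$ converges in Schwartz space, and its terms are combinations of $\alpha$-derivatives of Gaussians. So there is a real $\psi\in C_c^\infty(0,\infty)$ with $\|h_*-\int\psi G_\alpha\,d\alpha\|\le\eta/2$. Choose $\tau>0$ so that $\tau|\psi(\alpha)|\le c_s\alpha^{s/2-1}$. Then $g-\tau\int\psi G_\alpha\,d\alpha$ is a positive mixture of Gaussians.

Split this mixture at $\alpha_-<1<\alpha_+$, with $\operatorname{supp}\psi\subset(\alpha_-,\alpha_+)$. The part with $\alpha>\alpha_+$ tends to zero in $\|\cdot\|$ as $\alpha_+\to\infty$. The middle part is a limit in $\|\cdot\|$ of Riemann sums with nonnegative coefficients. The part $g_-$ with $\alpha<\alpha_-$ has Fourier transform
$$\hat g_-(k)=\pi c_s\int_0^{\alpha_-}\alpha^{s/2-2}\exp(-\pi^2|k|^2/\alpha)\,d\alpha .$$
Define $p$ by multiplying $\hat g_-$ by a fixed smooth nonnegative radial cutoff, equal to one near $0$ and supported where $\hat\chi\ge1/2$. Then $g_--p\to0$ in Schwartz space as $\alpha_-\to0$. Altogether, for $|x|\ge r_0$,
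$$g=\tau h_*+\sum_ja_jG_{\alpha_j}+p+h,\qquad a_j\ge0,\quad\|h\|\le\eta\tau,\tag{7}$$
where the sum is finite and nothing depends on $\varepsilon$.

**Step 3: the long-range part.** Both $p$ and $|x||\nabla p|$ are $O(|x|^{-s})$, so Poisson's formula applies and (4) holds for $f=p$. Since $0\le\hat p\le C\hat\chi^2$, the first term of (4) lies between $0$ and $C(A+1)$.

Because $s\ge3$, we have $|\hat p(k)-\hat p(0)|\le C|k|$. The function $p*(\theta\delta_\Lambda)-\hat p(0)\theta$ has Fourier transform
$$(\hat p-\hat p(0))\hat\theta+\hat p\sum_{q\in\Lambda^*\setminus\{0\}}\hat\theta(\cdot-q).$$
The last term is smaller than any power of $\varepsilon$. Hence this function is $O(\varepsilon)$, with gradient $O(\varepsilon^2)$, and (3) applies to its product with $\theta$. We conclude that
$$-C(1+\sqrt A)\le\Delta_p\le C(A+1).\tag{8}$$

Equations (5)–(8) give $\Delta_g\ge\frac12\tau c_1A-C(1+\sqrt A)$, which proves the lower bound. The upper bound follows from Lemma 2 applied to $g-p$, together with (6) and (8). ∎

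### Removal of defects

For configurations that differ in finitely many particles, let $E(Z|Z')$ be the value of $\sum'g(x-y)-\mu\cdot(\text{number of particles})$ for $Z$ minus its value for $Z'$. After common terms are cancelled, this converges absolutely.

**Lemma 4.** *If $Z$ differs from a copy $L$ of $\Lambda$ in finitely many particles, then $cD(Z)\le E(Z|L)\le CD(Z)$.*

*Proof.* We may assume $L=\Lambda$. Use Proposition 3 with $K$ replaced by the unit disc and $\omega=1$ there, and let $\varepsilon\to0$. With Lemma 1, this gives $cD-C\le E(Z|\Lambda)\le CD+C$.

Now repeat the same modification of $\Lambda$ at $J$ widely separated lattice positions. As their distances tend to infinity, both $D$ and $E$ are multiplied by $J$. Divide by $J$ and let $J\to\infty$. ∎

**Lemma 5.** *Let $0<D(Z)<\infty$. Let $\Pi\subset Z\cap\Lambda$ be empty, or all of $\Lambda$, or the sites of an open half-plane together with some sites on its edge. Then there are configurations $Z'\supset\Pi$, differing from $Z$ in finitely many particles, with $D(Z')$ arbitrarily small and $E(Z|Z')>0$. If $\Pi=\Lambda$, one can take $Z'\subset Z$.*

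*Proof.* Put $\eta_r^2=\sum_{|\lambda|>r/2}e(\lambda)^2$, which tends to zero as $r\to\infty$. Outside a large disc $Z$ has a developing map $Y$. Going once around the origin replaces $Y$ by $BY$, where $B$ is a rigid motion preserving $\Lambda$.

On the annulus $r<|x|<4r$ use the norm
$$|w|_r^2=\int\big(|\nabla w|^2+r^{-2}|w|^2\big).$$
On each half-annulus, geometric rigidity and Poincaré's inequality fit $Y$ by a rigid motion with error at most $C\eta_r$. For affine maps, the norm on a fixed portion of the annulus is equivalent to the full norm, uniformly in $r$. Comparing the fits on overlapping half-annuli around the origin gives $|BQ-Q|_r\le C\eta_r$, where $Q$ is the first fit.

If $B$ is not the identity, it is a nonzero lattice translation or rotates by a nonzero multiple of $60^\circ$. In either case $|BQ-Q|_r\ge c$, which is impossible for large $r$. So $Y$ is single-valued, and
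$$|Y-Q|_r\le C\eta_r.\tag{9}$$
As $Y-Q$ is affine on each triangle, the maximum of $|\nabla(Y-Q)|+r^{-1}|Y-Q|$ on a triangle is at most $C$ times its $L^2$ norm there.

If $\Pi\ne\emptyset$, then $Y$ is a rigid motion preserving $\Lambda$ on the pinned triangles, which fill a fixed portion of the annulus. We take this motion as $Q$, and (9) remains true. At any $x\in\Pi$ with $2r\le|x|\le3r$, the lattice points $Y(x)$ and $Q(x)$ differ by $O(\eta_r)$, so they coincide.

Let $\beta$ be a smooth cutoff with $\beta=0$ for $|x|\le2r$, $\beta=1$ for $|x|\ge3r$ and $|\nabla\beta|\le C/r$. Define $Z'$ as the preimage of $\Lambda$ under $Q+\beta(Y-Q)$. This set is a perfect lattice in $|x|\le2r$, equals $Z$ in $|x|\ge3r$, and contains $\Pi$. If $\Pi=\Lambda$, it is contained in $Z$.

In the transition region, the gradient of the map differs from that of $Q$ by at most $C(|\nabla(Y-Q)|+r^{-1}|Y-Q|)$, which is uniformly small. So $Z'$ is a configuration, and $e(\lambda)$ is bounded there by $C$ times the maximum of this quantity near $\lambda$. By (9), $D(Z')\le C\eta_r^2$.

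To estimate the energy, make the opposite interpolation $\tilde Q+(1-\tilde\beta)(Y-\tilde Q)$ at a much larger radius $\tilde r$, keeping the interior unchanged. Applied to $Z$ and $Z'$, it gives configurations $\tilde Z$ and $\tilde Z'$ that equal one copy $L$ of $\Lambda$ far away. It adds at most $C\eta_{\tilde r}^2$ to $D$. Letting $\tilde r\to\infty$ and using Lemma 4,
$$E(Z|Z')=\lim\big[E(\tilde Z|L)-E(\tilde Z'|L)\big]\ge cD(Z)-C\eta_r^2 .$$
This is positive for large $r$. ∎

### Proof of the Theorem

**Step 1: the disorder is bounded.** Choose $\xi\in C_c^\infty(U)$ with $0\le\xi\le1$ and $\xi=1$ near $K$. Take $\omega=\xi|\varphi'|^{-s/2}$. On $K/\varepsilon$ we then have $2V(\varphi(\varepsilon x))=-\mu\theta(x)^2$. The function
$$\kappa(a,a')=\frac{\varphi'(a)\varphi'(a')(a-a')^2}{(\varphi(a)-\varphi(a'))^2}$$
is holomorphic, nonvanishing, symmetric and equal to one on the diagonal. Hence $\kappa=1+O(|a-a'|^2)$. We have the exact identity
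$$\Phi(x,y)=\theta(x)\theta(y)g(x-y)+\Phi_1+\Phi_2,$$
where
$$\Phi_1=\theta(x)\theta(y)g(x-y)\big(|\kappa(\varepsilon x,\varepsilon y)|^{s/2}-1\big),\qquad \Phi_2=\big(1-\xi(\varepsilon x)\xi(\varepsilon y)\big)\Phi .$$
The first term and the field $V$ together contribute $\Delta_g$ to $2\varepsilon^s(H-H_0)$.

The term $\Phi_2$ couples free particles only to pinned ones at distance at least $c/\varepsilon$. It is therefore a one-body potential of size $O(\varepsilon^{s-2})$ with gradient $O(\varepsilon^{s-1})$. Estimate (3) applies to it and to $\varepsilon V_\varepsilon$.

Cut $\Phi_1$ off smoothly for $|x-y|<r_0$, so that it vanishes near the diagonal. This changes no pair sum. It is supported in a region of diameter $C/\varepsilon$, and
$$|\nabla^j\Phi_1|\le C\varepsilon^2(1+|x-y|)^{-1-j},\qquad j=0,1,2.$$
Replace $\delta_Z$ by $\chi*\delta_Z=1+n$ in both variables. Since $\chi$ has zero first moments, the error is controlled by the summable bound for $j=2$, and it totals $O(1)$. The same holds for $\Lambda$. So the contribution of $\Phi_1$ is
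$$2\iint\Phi_1\,n(x)\,dx\,dy+\iint\Phi_1\,n(x)n(y)\,dx\,dy+O(1).$$
As $\sup_x\int|\Phi_1|\,dy\le C\varepsilon$, this is $O(1+\sqrt A+\varepsilon A)$.

Proposition 3 now gives, for small $\varepsilon$,
$$0\ge2\varepsilon^s(H-H_0)\ge cA-C .$$
This proves the energy statement in (c). By Lemma 1, it also gives $D\le C$.

**Step 2: no defect remains.** We claim that $\max_\lambda e(\lambda)\to0$. Otherwise there are $t\in(0,t_0)$ and ground states $Z_\varepsilon$, along a sequence $\varepsilon\to0$, with $e\ge t$ somewhere. By Step 1 there are at most $C/t^2$ such sites.

Passing to a subsequence, these sites form a fixed number of clusters of bounded diameter whose mutual distances tend to infinity. Choose one site $\lambda_j$ in each cluster. We may assume that $\varepsilon\lambda_j\to a_j\in K$, that $Z_\varepsilon-\lambda_j\to Z^j$ locally, and that the translated sets of pinned sites converge to sets $\Pi^j$. Since $\partial\Omega$ is smooth, each $\Pi^j$ has one of the forms in Lemma 5.

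Lower semicontinuity of $e$ gives $D(Z^j)\le C$. Also $D(Z^j)>0$, since otherwise $Z^j$ would be a lattice and $e(\lambda_j)$ would tend to zero.

Apply Lemma 5 to obtain $Z'^j$ with $e_7<t/2$ everywhere. In $Z_\varepsilon$, delete the particles that converge to $Z^j\setminus Z'^j$ and insert the points $\lambda_j+(Z'^j\setminus Z^j)$. Call the result $Z'_\varepsilon$. For small $\varepsilon$ it has $e<t$ everywhere, and no pinned particle has been deleted.

The inserted points lie in $K/\varepsilon$. Indeed, there are none if $\Pi^j=\Lambda$, and otherwise $\lambda_j$ stays within a bounded distance of $\Omega/\varepsilon$.

The particle number is also unchanged. The developing map of $Z'_\varepsilon$ is defined on the whole plane, so it is single-valued. It can be normalized to be the identity outside a large disc. Being a proper local homeomorphism, it is a homeomorphism. Hence $Z'_\varepsilon$ and $\Lambda$ have the same number of points in that disc.

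Thus $Z'_\varepsilon$ is an admissible competitor. Near $\lambda_j$ we have $\Phi\to|\varphi'(a_j)|^{-s}g$ and $2V\to-\mu|\varphi'(a_j)|^{-s}$, while $\Phi\le Cg$ everywhere. By dominated convergence,
$$2\varepsilon^s\big(H(Z_\varepsilon)-H(Z'_\varepsilon)\big)\to\sum_j|\varphi'(a_j)|^{-s}E(Z^j|Z'^j)>0 .$$
This contradicts minimality and proves the claim.

**Step 3: labels and angles.** By Step 2, the developing map $Y$ of a ground state is itself a homeomorphism, equal to the identity far away. The lattice triangles at distance more than 2 from $\Omega/\varepsilon$ form a connected pinned region, so $Y$ is the identity on them. At any other pinned site, $Y(\lambda)-\lambda$ is a lattice vector of size $o(1)$, hence zero.

Write $Y^{-1}=\mathrm{id}+u$ and put $z_\lambda=\varphi(\varepsilon\lambda+\varepsilon u(\lambda))$. The map $\varphi$ changes the angles of a small triangle by $O(\varepsilon)$. So all triangles are nearly equilateral, and their circumscribed discs contain no other particle. This proves (a). The angle deviations near $\lambda$ are $O(e(\lambda)+\varepsilon)$, which proves the upper bounds in (b).

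Since $u$ has compact support, $\int|\partial u|^2=\int|\bar\partial u|^2$ for its complex derivatives. Moreover, $|\bar\partial u|\le C\operatorname{dist}(\nabla Y^{-1},SO(2))$. Hence
$$\int|\nabla u|^2\le CD\le C.\tag{10}$$
Poincaré's inequality gives $\sum|u(\lambda)|^2\le CN$, which completes (c). Summing along a row also gives $|u|\le C\varepsilon^{-1/2}$. So the bonds at $z_\lambda$ have length $\varepsilon d\,|\varphi'(\varepsilon\lambda)|(1+o(1))$, uniformly in $\lambda$.

Suppose that $\varphi$ is not affine. Then, on some small parallelogram in $\Omega$, $\log|\varphi'|$ has a nonzero derivative along one of the lattice directions. This gives $c/\varepsilon$ row segments, each with at most $C/\varepsilon$ bonds, along which the logarithm of the bond length changes by at least $c$.

By the law of sines, the change between consecutive bonds is at most $C$ times the sum of the angle deviations in the three triangles linking them. By Cauchy–Schwarz, each row contributes at least $c\varepsilon$ to $\sum(\vartheta-\pi/3)^2$. Summing over the rows completes (b). ∎

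### Proof of the Corollary

We have $\int S_\varepsilon\psi=N^{-1}\sum_{z,z'}\hat\psi((z-z')/\varepsilon)$. For fixed $\nu\in\Lambda$, estimate (10) gives
$$(z_{\lambda+\nu}-z_\lambda)/\varepsilon=\varphi'(\varepsilon\lambda)\nu+o(1)$$
for all but $o(N)$ sites $\lambda$. Large $\nu$ contribute uniformly little, because $Y$ is bi-Lipschitz. The limit is therefore the average over $a\in\Omega$ of $\sum_\nu\hat\psi(\varphi'(a)\nu)$, and Poisson summation gives the stated formula.

The six-fold symmetry is that of $\Lambda^*$. If $q\ne0$ and $\varphi$ is not affine, the map $a\mapsto q/\overline{\varphi'(a)}$ is antiholomorphic and nonconstant. It therefore carries area to an absolutely continuous measure. ∎

## Discussion

The Theorem puts no bound on the variation of the spacing. The map $\varphi=\log$ gives the exponential density profile of "gravity's rainbow" [2, 3]. For dipoles, $\varphi(a)=a^{3/5}$ on a domain inside an annular sector gives $V\propto-|z|^2$. A purely quadratic field can thus hold a perfect conformal crystal of any size.

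The confining parabola simulated in [1] has the opposite sign. Its limiting density is proportional to $(1-|z|^2/R^2)^{2/3}$ [7]. The logarithm of this profile is not harmonic, so no conformal lattice has it. This suggests that the polycrystals seen there at large $N$ reflect the choice of field. Size alone does not destabilize conformal matter.

The Corollary agrees with the amorphous-looking diffraction computed in [1], in that no Bragg peak survives away from the origin. For large $N$, however, the pattern recovers six-fold symmetry whatever the shape of the sample.

Our result concerns point particles at zero temperature with a pinned rim, and we do not treat a free edge. The threshold for $\varepsilon$ comes from compactness and is not explicit. The minorant theorem that we use is a recent computer-assisted preprint result, released with a Lean formalization [9]. Only the statement quoted above is needed.

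## Conclusions

With a pinned rim and a matching smooth field, every conformal lattice is realized, up to small elastic displacements, by all ground states of sufficiently many repelling dipoles. These ground states contain no defects. For a non-affine map, their bond angles approach $60^\circ$ with dispersion of exact order $N^{-1/2}$.

## References

[1] M. Gutowski, K. Piotrowski, M. Gutowska, A. Szewczyk, *Conformal lattice of magnetic bubble domains in garnet film*, arXiv:cond-mat/0108009.

[2] F. Rothen, P. Pierański, N. Rivier, A. Joyet, Eur. J. Phys. **14** (1993) 227.

[3] F. Rothen, P. Pierański, Phys. Rev. E **53** (1996) 2828.

[4] A. Mughal, M. A. Moore, Phys. Rev. E **76** (2007) 011606.

[5] R. M. Menezes, C. C. de Souza Silva, *Conformal vortex crystals*, arXiv:1703.07739.

[6] Q. Meng, G. M. Grason, Phys. Rev. E **104** (2021) 034614.

[7] D. P. Hardin, E. B. Saff, O. V. Vlasiuk, SIAM J. Math. Anal. **49** (2017) 646.

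[8] F. Theil, Commun. Math. Phys. **262** (2006) 209.

[9] OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint (26 September 2026), github.com/openai/math, theorem "Sharp Gaussian minorants"; see also the companion preprint *Universal optimality of the triangular lattice*.

[10] M. Faulhuber, P. Petersen, *Uniqueness of the hexagonal lattice's universal optimality*, arXiv:2611.06278.

[11] C. B. Muratov, T. M. Simon, *Wigner crystallization in the plane*, arXiv:2612.00414.

[12] W. E, P. Ming, Arch. Ration. Mech. Anal. **183** (2007) 241.

[13] G. Friesecke, R. D. James, S. Müller, Comm. Pure Appl. Math. **55** (2002) 1461, Theorem 3.1.

[14] H. Cohn, N. Elkies, Ann. of Math. **157** (2003) 689.

[15] H. Cohn, A. Kumar, J. Amer. Math. Soc. **20** (2007) 99.
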